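\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{remark}\newtheorem{remark}{Remark}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}

\title[Interior regularity for quasilinear parabolic equations]{Interior regularity for parabolic equations with gradient-dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In two space variables, solutions of $u_t=a^{ij}(Du,t)D_iD_ju$ satisfy local gradient and H\"older gradient estimates which require no regularity of the coefficients. The results cover all such equations which are uniformly parabolic or of mean curvature type. In three or more space variables, a H\"older continuous mobility arbitrarily close to a constant is enough to destroy both the local gradient estimate for mean curvature flow and the existence of entire solutions.
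\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to determine the dimensions in which bounded solutions of
\begin{equation}\label{eq:main}
\frac{\partial u}{\partial t}=a^{ij}(Du,t)D_iD_ju
\end{equation}
have gradient bounds which are local in both space and time, and which depend on the coefficients only through their ellipticity. We show that such bounds hold in two space variables and fail in three or more. In two space variables we also obtain a H\"older estimate for the gradient with the same dependence on the coefficients.

The model is the mean curvature flow of graphs, whose coefficients are
\[
g^{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.
\]
For this equation Ecker and Huisken \cite{EH} bounded the gradient locally in terms of its initial values. Evans and Spruck \cite{ES} bounded it in terms of the height alone, and the sharp form of their bound is due to Colding and Minicozzi \cite{CM}. One consequence is that every continuous function on $\RR^n$, however fast it grows, is the initial value of a smooth solution.

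We say that \eqref{eq:main} is of \emph{mean curvature type} if for some $\Lambda\geq1$
\begin{equation}\label{eq:mct}
\Lambda^{-1}[g^{ij}(p)]\leq[a^{ij}(p,t)]\leq\Lambda[g^{ij}(p)].
\end{equation}
Geometrically, the normal speed of the graph is then a uniformly positive linear function of its second fundamental form, with coefficients depending on the normal and on time. The main examples are the anisotropic mean curvature flows of crystal growth, for which $a^{ij}=mF\,\partial^2F/\partial p_i\partial p_j$, with $F$ a surface energy and $m$ a mobility. Local gradient estimates for these were proved in one space variable in \cite[Theorem 11.18]{Lieb}, \cite{NT} and \cite{AC1}. In higher dimensions Clutterbuck \cite{Cl} proved them when $m=1$ and $F$ satisfies conditions of smallness and symmetry. The general theories of interior gradient bounds \cite{LU,Si1,Lieb2} use either a divergence structure or conditions on the derivatives of the coefficients; see \cite{DF} for recent work on the necessity of the conditions of \cite{LU}.

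Andrews and Clutterbuck \cite{AC1,AC2} discovered that no such conditions are needed for periodic solutions, or for suitable boundary value problems. For one-dimensional and for isotropic equations they showed that the gradient at positive times is bounded in terms of the oscillation exactly when
\begin{equation}\label{eq:criterion}
\int^\infty s\,\alpha(s)\,ds=\infty,
\end{equation}
where $\alpha(|Du|)$ is the diffusion coefficient in the direction of $Du$. Their estimates extend to every equation of mean curvature type, but they are not local in space.

The situation for H\"older continuity of the gradient is similar. For uniformly parabolic equations the classical estimate \cite[Chapter 12]{Lieb} depends on a bound for $\partial a^{ij}/\partial p$. For \emph{elliptic} equations in two variables no regularity of the coefficients is needed: this is the theorem of Morrey \cite{Mo} and Nirenberg \cite{Ni}, and Simon \cite{Si2} proved its counterpart for equations of mean curvature type. Andrews \cite{An} observed that the elliptic methods do not readily carry over, and left open whether the Morrey--Nirenberg theorem has a parabolic analogue.

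We prove three results.

First, in two space variables the criterion \eqref{eq:criterion} is also necessary and sufficient for a \emph{local} gradient estimate, for all equations comparable to an isotropic model with a mildly regular function $\alpha$ (Theorem \ref{thm:gradient} and Corollary \ref{cor:iff}). In particular the estimate holds for every equation of mean curvature type, with constants depending only on $\Lambda$.

Second, the Morrey--Nirenberg theorem holds for \eqref{eq:main}. If the equation is uniformly parabolic in two space variables, then a H\"older norm of $Du$ is bounded by the oscillation of $u$, even if the coefficients are only Borel measurable (Theorem \ref{thm:holder}). This answers the question of Andrews for equations of the form \eqref{eq:main}.

Third, for $n\geq3$ the estimates of \cite{AC2} cannot be localised. We give an explicit mobility $m$, smooth in $p$ and H\"older continuous of every order less than one as a function of the normal, such that bounded solutions of $u_t=m(Du)g^{ij}(Du)D_iD_ju$ have no interior modulus of continuity. For this flow there is a real analytic entire graph which has no solution for any length of time (Theorem \ref{thm:counter}). The same construction shows that Simon's gradient estimate fails for $n\geq4$, even when the coefficients depend only on $Du$ (Theorem \ref{thm:elliptic}).

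Two related questions are not settled here. We do not treat coefficients which depend measurably on $x$. For $n\geq3$ we do not decide whether the local estimate holds for all equations of mean curvature type with coefficients Lipschitz in the normal; our examples miss this condition by a power of a logarithm.

Section \ref{sec:gradient} contains the gradient estimate. Its proof uses the fact that $c(Du)\det D^2u$ is a divergence for any bounded Borel function $c$, which allows us to avoid differentiating the coefficients. In Section \ref{sec:holder} we deduce the H\"older estimate by applying the gradient estimate to a rotation of the graph. The counterexamples are in Section \ref{sec:higher}, and Section \ref{sec:app} gives existence and Liouville theorems in two space variables.

\section{Gradient estimates in two space variables}\label{sec:gradient}

Throughout the paper $a=[a^{ij}]$ is a symmetric matrix whose entries are Borel functions of $(p,t)$. A solution is \emph{regular} if $u$, $Du$, $D^2u$ and $u_t$ are continuous. We write $Q_R=B_R\times(-R^2,0]$. In this section and the next, $n=2$.

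Let $\alpha:[0,\infty)\to(0,1]$ satisfy
\begin{equation}\label{eq:alpha}
\alpha=1\text{ on }[0,1],\qquad \alpha\text{ is non-increasing},\qquad s^3\alpha(s)\text{ is non-decreasing}.
\end{equation}
Such a function is continuous. We assume that for some $\Lambda\geq1$
\begin{equation}\label{eq:structure}
\Lambda^{-1}A_\alpha(p)\leq a(p,t)\leq\Lambda A_\alpha(p),\qquad
A_\alpha(p)=I-\bigl(1-\alpha(|p|)\bigr)\frac{p\otimes p}{|p|^2},
\end{equation}
where $A_\alpha(0)=I$. The choice $\alpha=1$ gives the uniformly parabolic equations, and $\alpha=\min\{1,s^{-2}\}$ gives those of mean curvature type. Put
\[
G(r)=\int_0^rs\,\alpha(s)\,ds.
\]

\begin{theorem}\label{thm:gradient}
Let $u$ be a regular solution of \eqref{eq:main} on $Q_R\subset\RR^2\times\RR$ with $\osc u\leq M$, and suppose that \eqref{eq:alpha} and \eqref{eq:structure} hold. For each $\eps>0$ there is a constant $C$, depending only on $\Lambda$ and $\eps$, such that
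\[
\sup_{Q_{R/4}}G(|Du|)\leq C\left(1+\frac MR\right)^{2+\eps}.
\]
\end{theorem}

\begin{corollary}\label{cor:iff}
Suppose in addition that $a$ is smooth and independent of $t$. Then $|Du(0,0)|$ is bounded in terms of $R$ and $\osc_{Q_R}u$, for all regular solutions on $Q_R$, if and only if \eqref{eq:criterion} holds.
\end{corollary}

\begin{corollary}\label{cor:mct}
If $u$ is a regular solution on $Q_R\subset\RR^2\times\RR$ of an equation of mean curvature type, and $\osc u\leq M$, then
\[
|Du(0,0)|\leq\exp\left(C(\Lambda,\eps)(1+M/R)^{2+\eps}\right).
\]
This applies to every anisotropic mean curvature flow of surfaces in $\RR^3$, with any mobility.
\end{corollary}

The exponent cannot be taken less than $2$, even for mean curvature flow \cite{CM}.

We begin with two integral inequalities. A \emph{cutoff} in $Q_\rho$ is a smooth function with values in $[0,1]$ whose support is a compact subset of $Q_\rho$; it need not vanish at $t=0$. Write $r=|Du|$. Where $r>0$, let $u_{11},u_{12},u_{22}$ be the components of $D^2u$ in an orthonormal frame with $e_1=Du/r$. Given $F\in C^1[0,\infty)$ with $F(0)=0$ and $F'>0$ on $(0,\infty)$, define
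\[
\Phi(p)=\int_0^{|p|}F(s)\,ds,\qquad \beta(r)=\frac1r\int_0^r\bigl(sF'(s)+\alpha(s)F(s)\bigr)\,ds,
\]
\[
E=F'\bigl(\alpha u_{11}^2+u_{12}^2\bigr)+\frac Fr\bigl(\alpha u_{12}^2+u_{22}^2\bigr).
\]
In the last formula and below, $F$, $F'$, $\alpha$ and $\beta$ are evaluated at $r$. We set $E=0$ where $Du=0$, and recall that $D^2u$ vanishes almost everywhere on that set.

\begin{lemma}\label{lem:energy}
Let $u$ be a regular solution of \eqref{eq:main} and \eqref{eq:structure} on $Q_1$ with $|u|\leq M$. Suppose that for some $K\geq1$ and all $r>0$
\begin{equation}\label{eq:Fcond}
\alpha F\leq KrF',\qquad \beta^2\leq KrFF'.
\end{equation}
Then for every cutoff $\varphi$ in $Q_1$,
\begin{align}
\sup_t\int\Phi(Du)\varphi^2+\iint E\varphi^2&\leq C(\Lambda)K\iint rF\bigl(|D\varphi|^2+\varphi|\varphi_t|\bigr),\label{eq:energy}\\
\iint rF\varphi&\leq M\iint\left(E^{1/2}\Bigl(\frac{F'}\alpha+\frac Fr\Bigr)^{1/2}\varphi+F|D\varphi|\right).\label{eq:height}
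\end{align}
\end{lemma}

\begin{proof}
Write $X=D^2u$, and $S:X=\trace(SX)$ for a symmetric matrix $S$. The function $\Phi$ is $C^2$, and at $p=Du$
\[
D\Phi=Fe_1,\qquad D^2\Phi=F'\,e_1\otimes e_1+\frac Fr\,e_2\otimes e_2.
\]
Integration by parts gives
\[
\int rF\varphi=\int\varphi\,D\Phi\cdot Du=-\int u\bigl(\varphi\,D^2\Phi:X+Fe_1\cdot D\varphi\bigr).
\]
Since $D^2\Phi:X=F'u_{11}+(F/r)u_{22}$, the Cauchy--Schwarz inequality yields \eqref{eq:height}.

For \eqref{eq:energy}, put $\eta=\varphi^2$. Then
\begin{equation}\label{eq:dt}
\frac d{dt}\int\Phi(Du)\eta=\int\Phi(Du)\eta_t-\int u_t\bigl(\eta\,D^2\Phi:X+Fe_1\cdot D\eta\bigr).
\end{equation}
This follows by mollifying $u$ in space, integrating by parts and passing to the limit. We now use an identity of the kind introduced by Bernstein for elliptic equations in the plane: for symmetric $2\times2$ matrices,
\begin{equation}\label{eq:bernstein}
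(a:X)(S:X)=\trace(SXaX)+(\cof a:S)\det X.
\end{equation}
By linearity and rotation invariance it is enough to check this for $S=e_1\otimes e_1$, where it is immediate. Take $S=D^2\Phi$. The first term on the right is at least $E/\Lambda$ by \eqref{eq:structure}. The coefficient of $\det X$ is $c(Du,t)$, where $c=\cof a:D^2\Phi$ satisfies
\begin{equation}\label{eq:cbound}
0\leq c(p,t)\leq\Lambda\left(F'(|p|)+\frac{\alpha(|p|)F(|p|)}{|p|}\right).
\end{equation}

Fix $t$ and let $b(p)=\int_0^1c(sp,t)\,s\,ds$. We claim that
\begin{equation}\label{eq:null}
\int c(Du,t)\det X\;\eta=-\int b(Du)\,\bigl((\cof X)Du\bigr)\cdot D\eta.
\end{equation}
If $c$ is smooth then $\operatorname{div}_p(b(p)p)=c$. If $u$ is also smooth, the rows of $\cof X$ are divergence free, so the divergence of $b(Du)(\cof X)Du$ is $c\det X$, and \eqref{eq:null} follows. It extends to $u\in C^2$ by approximation. Finally, \eqref{eq:null} is preserved under bounded pointwise convergence of $c$ on a disc containing the relevant values of $Du$. It therefore holds for every Borel function $c$ which is bounded on bounded sets.

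Combining \eqref{eq:dt}, \eqref{eq:bernstein} and \eqref{eq:null}, we obtain
\[
\frac d{dt}\int\Phi(Du)\eta+\frac1\Lambda\int E\eta\leq\int\Phi(Du)\eta_t-\int J\cdot D\eta,
\]
where $J=Fu_te_1-rb\,(u_{22}e_1-u_{12}e_2)$. By \eqref{eq:cbound} we have $0\leq rb\leq\Lambda\beta$, and $\beta\leq F$ because $\alpha\leq1$. By \eqref{eq:structure},
\[
|u_t|\leq\Lambda\bigl(\alpha|u_{11}|+2\sqrt\alpha\,|u_{12}|+|u_{22}|\bigr).
\]
Each of the four quantities
\[
F^2\alpha^2u_{11}^2,\qquad F^2\alpha u_{12}^2,\qquad F^2u_{22}^2,\qquad\beta^2u_{12}^2
\]
is at most $KrFE$; for the first and the last this is \eqref{eq:Fcond}. Hence $|J|\leq6\Lambda(KrFE)^{1/2}$, and
\[
|J\cdot D\eta|\leq\frac{E\varphi^2}{2\Lambda}+72\Lambda^3KrF|D\varphi|^2.
\]
Since $\Phi\leq rF$, integration in time gives \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:choices}
Condition \eqref{eq:Fcond} holds for $F_0(r)=\int_0^r\alpha$ with $K=16$, and for any positive multiple of $G^q$, $q\geq1$, with $K=36q$.
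\end{lemma}

\begin{proof}
Since $\alpha$ is non-increasing and at most $1$,
\begin{equation}\label{eq:Gbounds}
r^2\alpha(r)\leq2G(r)\leq r^2.
\end{equation}
Write $\ell=r^3\alpha(r)$, so that $\alpha(s)\leq\ell s^{-3}$ for $0<s\leq r$.

We have $F_0\leq r$, which gives the first condition and also $\beta\leq2G/r$. Splitting the integral for $G$ at any $s_1>0$ shows that $G\leq s_1F_0+\ell/s_1$. Thus $G^2\leq4\ell F_0$, and $\beta^2\leq16\,rF_0F_0'$.

For $F=G^q$ we have $F'=qG^{q-1}r\alpha$, and the first condition follows from \eqref{eq:Gbounds}. For $s\leq r$, using \eqref{eq:Gbounds} again,
\[
sF'(s)+\alpha(s)F(s)\leq3q\,G(s)^{q-1/2}s\sqrt{\alpha(s)}\leq3q\,G(r)^{q-1/2}\sqrt{\ell/s}.
\]
Therefore $\beta\leq6qG^{q-1/2}r\sqrt\alpha$, that is, $\beta^2\leq36q\,rFF'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Rescaling $u$ to $R^{-1}u(Rx,R^2t)$, subtracting a constant and increasing $M$, we may assume that $R=1$, $|u|\leq M$ and $M\geq1$. Below, $C$ depends only on $\Lambda$, and $C_q$ only on $\Lambda$ and $q$.

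We first bound $\iint r$. Let $\zeta$ be a cutoff in $Q_1$ equal to $1$ on $Q_{3/4}$, take $F=F_0$, and put $I=\iint rF_0\zeta^2$. By \eqref{eq:energy} with $\varphi=\zeta^2$ we have $\iint E\zeta^4\leq CI$. Since $F_0'/\alpha+F_0/r\leq2$ and $F_0\leq(rF_0)^{1/2}$, inequality \eqref{eq:height} with $\varphi=\zeta^2$ gives $I\leq CMI^{1/2}$. As $F_0\geq1$ for $r\geq1$, it follows that
\[
I_0:=\iint_{Q_{3/4}}r\leq CM^2.
\]

Next let $\zeta$ be a cutoff in $Q_{3/4}$ equal to $1$ on $Q_{1/2}$. For an integer $q\geq1$ take $F=G^q$, and put $I_q=\iint rG^q\zeta^{2q}$. By \eqref{eq:energy} with $\varphi=\zeta^{q+1}$ we have $\iint E\zeta^{2q+2}\leq C_qI_q$. From \eqref{eq:Gbounds},
\[
\frac{F'}\alpha+\frac Fr\leq(q+1)rG^{q-1},\qquad F\leq(rG^q)^{1/2}(rG^{q-1})^{1/2}.
\]
So \eqref{eq:height} with $\varphi=\zeta^{2q}$ gives $I_q\leq C_qM(I_qI_{q-1})^{1/2}$. By induction,
\begin{equation}\label{eq:Iq}
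I_q\leq C_qM^{2q+2}.
\end{equation}

It remains to pass to a pointwise bound, which we do by Moser iteration on the graph. Let $W=\sqrt{1+r^2}$ and $d\mu=W\,dx$, and let $\nabla$ and $H$ be the gradient and the mean curvature of the graph at a fixed time. Put
\[
w=\max\{1,2G(r)\},\qquad F=(2G)^q,\qquad v=w^{q/2}-1.
\]
The function $v$ is locally Lipschitz in $x$ and vanishes where $r\leq1$. We claim that where $r>1$,
\begin{equation}\label{eq:pointwise}
rv^2\leq(2q+1)\Phi,\qquad r|\nabla v|^2\leq\frac q2E,\qquad rH^2v^2\leq3E.
\end{equation}
The first inequality holds because $v^2\leq F$ and, by \eqref{eq:Gbounds}, $(rF)'\leq(2q+1)F$. For the second, we have $Dr=u_{11}e_1+u_{12}e_2$ and $F'=2qw^{q-1}r\alpha$, so that
\[
r|\nabla v|^2=\frac q2F'\,\frac{r^2\alpha}w\left(\frac{u_{11}^2}{W^2}+u_{12}^2\right)\leq\frac q2F'\bigl(\alpha u_{11}^2+u_{12}^2\bigr).
\]
For the third, $|H|\leq|u_{22}|/r+|u_{11}|/r^3$, so
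\[
rH^2v^2\leq\frac{2F}ru_{22}^2+\frac{2F}{r^5}u_{11}^2.
\]
With $\ell=r^3\alpha(r)\geq1$ we have $w\leq1+2\int_1^r\ell s^{-2}ds\leq3\ell^2$. This gives $2F/r^5\leq3F'\alpha$, and proves the claim.

Define $Y(q,\rho)=\iint_{Q_\rho}w^q\,d\mu\,dt$. For $\frac14\leq\rho'<\rho\leq\frac12$, choose a cutoff $\varphi$ in $Q_\rho$ which equals $1$ on $Q_{\rho'}$ and has $|D\varphi|^2+|\varphi_t|\leq C(\rho-\rho')^{-2}$. By \eqref{eq:energy} and \eqref{eq:pointwise}, the function $f=v\varphi$ satisfies
\[
\sup_t\int f^2d\mu+\iint\bigl(|\nabla f|^2+H^2f^2\bigr)d\mu\,dt\leq\frac{Cq^2}{(\rho-\rho')^2}Y(q,\rho).
\]
The Michael--Simon inequality \cite{MS} states that $\|h\|_{L^2(\mu)}\leq C\int(|\nabla h|+|H|h)\,d\mu$ for non-negative Lipschitz functions $h$ with compact support on a $C^2$ surface in $\RR^3$. Taking $h=f^2$, we get
\[
\int f^4d\mu\leq C\int f^2d\mu\int\bigl(|\nabla f|^2+H^2f^2\bigr)d\mu.
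\]
Now $w^{2q}\leq8v^4+8$. Also $\iint_{Q_\rho}d\mu\,dt\leq Y(q,\rho)\leq CY(q,\rho)^2$, since $Y(q,\rho)\geq|Q_{1/4}|$. Therefore
\[
Y(2q,\rho')\leq\left(\frac{Cq^2}{(\rho-\rho')^2}Y(q,\rho)\right)^2.
\]
Iterate this with exponents $2^jq$ and radii $\frac14+2^{-j-2}$, and use \eqref{eq:Iq}. The result is
\[
\sup_{Q_{1/4}}w\leq C_qY(q,\tfrac12)^{1/q}\leq C_qM^{2+2/q}.
\]
The theorem follows on choosing $q\geq2/\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
If \eqref{eq:criterion} holds then $G$ is unbounded, and Theorem \ref{thm:gradient} applies. Conversely, solutions depending only on $x_1$ and $t$ satisfy $u_t=\tilde\alpha(u')u''$, with $\tilde\alpha(s)=a^{11}(s,0)$ comparable to $\alpha(|s|)$. By \cite{AC1}, periodic solutions of such an equation have gradient bounded in terms of their supremum and the elapsed time only if $\int_0^\infty s\tilde\alpha(s)\,ds$ diverges.
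\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mct}]
For $\alpha=\min\{1,s^{-2}\}$ we have $\frac12A_\alpha\leq[g^{ij}]\leq A_\alpha$, and $G(r)=\frac12+\log r$ for $r\geq1$. This gives the estimate.

For an anisotropic flow, $a^{ij}v_iv_j=\bar m\bar FD^2\bar F(V,V)$. Here $\bar F$ and $\bar m$ are the surface energy and the mobility, evaluated at the unit normal, and $V$ is the part of $(v,0)$ tangent to the graph (see \cite[Section 3]{AC2}). Since $|V|^2=g^{ij}v_iv_j$, condition \eqref{eq:mct} holds. The constant $\Lambda$ depends only on positive upper and lower bounds for $\bar m$, $\bar F$ and the tangential Hessian of $\bar F$ on the sphere.
\end{proof}

\section{H\"older estimates for the gradient}\label{sec:holder}

In this section the equation is uniformly parabolic:
\begin{equation}\label{eq:unif}
\Lambda^{-1}I\leq a(p,t)\leq\Lambda I.
\end{equation}
This class of equations is preserved by rotations, translations and parabolic dilations. It is also preserved when we add a linear function of $x$ to $u$, or multiply $u$ by a non-zero constant.

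\begin{theorem}\label{thm:holder}
There are constants $\gamma\in(0,1)$ and $C$, depending only on $\Lambda$, such that every regular solution of \eqref{eq:main} and \eqref{eq:unif} on $Q_R\subset\RR^2\times\RR$ satisfies
\[
|Du(x,t)|+R^\gamma\,\frac{|Du(x,t)-Du(y,s)|}{\bigl(|x-y|+|t-s|^{1/2}\bigr)^\gamma}\leq\frac CR\,\osc_{Q_R}u
\]
for all distinct points $(x,t)$ and $(y,s)$ of $Q_{R/2}$.
\end{theorem}

The classical proof for smooth coefficients applies a weak Harnack inequality to functions of $Du$. This is not available here, because the differentiated equation has first-order terms over which we have no control. In its place we show that if $Du$ is nearly extremal at one point, then $u$ is nearly linear along a long segment. We first record a standard estimate for continuity in time (compare \cite{Gi}).

\begin{lemma}\label{lem:time}
Let $w$ be a regular solution of $w_t=b^{ij}(x,t)D_iD_jw$, with $0\leq[b^{ij}]\leq\Lambda I$, on $\bar B_\varrho(x_0)\times[t_1,t_2]$, where $\varrho^2=8\Lambda(t_2-t_1)$. If $|w(x,t)-w(x_0,t)|\leq A$ on this set, then $|w(x_0,t_2)-w(x_0,t_1)|\leq2A$.
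\end{lemma}

\begin{proof}
Let $N=\max_t|w(x_0,t)-w(x_0,t_1)|$. The maximum principle gives
\[
|w(x,t)-w(x_0,t_1)|\leq A+N\varrho^{-2}\bigl(|x-x_0|^2+4\Lambda(t-t_1)\bigr).
\]
Taking $x=x_0$ we find $N\leq A+N/2$.
\end{proof}

In particular, if $|Du|\leq1$ on such a cylinder then
\begin{equation}\label{eq:time}
|u(x_0,t_2)-u(x_0,t_1)|\leq6\sqrt{\Lambda(t_2-t_1)}.
\end{equation}

\begin{lemma}\label{lem:segment}
For each $\sigma\in(0,1)$ there is $\delta=\delta(\Lambda,\sigma)>0$ with the following property. Let $u$ be a regular solution of \eqref{eq:main} and \eqref{eq:unif} on $Q_2$ with $|Du|\leq1$, and let $e$ be a unit vector with $Du(0,0)\cdot e\geq1-\delta$. Then
\[
u(e,0)-u(0,0)\geq1-\sigma\qquad\text{or}\qquad u(0,0)-u(-e,0)\geq1-\sigma.
\]
\end{lemma}

\begin{proof}
Suppose that both inequalities fail, and that $\delta\leq1$. We may assume that $e=(1,0)$ and $u(0,0)=0$. The function $h=(1+\delta)x_1-u$ satisfies
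\[
D_1h\geq\delta,\qquad|Dh|\leq3,\qquad D_1h(0,0)\leq2\delta,
\]
and also $h(e,0)>\sigma$ and $h(-e,0)<-\sigma$. Put $R=\sigma/(20\sqrt\Lambda)$. By \eqref{eq:time} and the gradient bound,
\[
h(1,x_2,t)>\frac\sigma2,\qquad h(-1,x_2,t)<-\frac\sigma2\qquad\text{for }|x_2|<R,\ -R^2<t\leq0.
\]
So for each $(x_2,z,t)\in Q_R$ the equation $h(x_1,x_2,t)=z$ has a unique solution $x_1=v(x_2,z,t)$ in $(-1,1)$. By the implicit function theorem $v$ is regular.

We show that $v$ satisfies an equation of mean curvature type. Let $\xi=(x_2,h)$, and let $P=D_x\xi$ be its Jacobian matrix. The operator $\partial_t-a^{ij}(Du,t)D_iD_j$ annihilates $x_1$ and both components of $\xi$. Applying it to the identity $x_1=v(\xi,t)$, we obtain
\[
v_t=\tilde a:D^2v,\qquad\tilde a=P\,a(Du,t)\,P^T.
\]
Since $Dh=(1,-v_{x_2})/v_z$, both $P$ and $Du$ are functions of $Dv$. Thus $\tilde a$ is a Borel function of $(Dv,t)$, defined on the set where $v_z>0$ and $|(1,-v_{x_2})|\leq3v_z$. For other values of $Dv$ we set $\tilde a=[g^{ij}]$. The graphs of $h$ and $v$ are the same surface in $\RR^3$, and expressing its inverse metric in the two coordinate systems gives
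\[
[g^{ij}(Dv)]=P\,[g^{ij}(Dh)]\,P^T.
\]
As $\frac1{10}I\leq[g^{ij}(Dh)]\leq I$, the coefficients $\tilde a$ satisfy \eqref{eq:mct} with constant $10\Lambda$.

Corollary \ref{cor:mct} now gives $v_z\leq K$ at the origin, where $K$ depends only on $\Lambda$ and $\sigma$. But at the origin $v_z=1/D_1h\geq1/(2\delta)$. This is a contradiction if $\delta<1/(2K)$.
\end{proof}

The next step is a compactness argument. The way in which a ray of maximal slope is used resembles the blow-up analysis of infinity harmonic functions in \cite{CEG}.

\begin{lemma}\label{lem:disc}
There are $\tau,\theta\in(0,1)$, depending only on $\Lambda$, such that if $u$ is a regular solution of \eqref{eq:main} and \eqref{eq:unif} on $Q_1$ with $|Du|\leq1$, then $Du(Q_\tau)$ lies in a closed disc of radius $\theta$.
\end{lemma}

\begin{proof}
We claim that there is an integer $k\geq4$, depending only on $\Lambda$, such that
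\begin{equation}\label{eq:claim}
p,p'\in Du(Q_{1/k}),\quad|p|,|p'|\geq1-\frac1k\quad\Longrightarrow\quad|p-p'|\leq\frac12.
\end{equation}
If not, for each $k$ there is a solution $u_k$, of an equation which may depend on $k$, for which \eqref{eq:claim} fails. The functions
\[
U_k(x,t)=\sqrt k\,\bigl(u_k(x/\sqrt k,t/k)-u_k(0,0)\bigr)
\]
are solutions on $Q_{\sqrt k}$ with $|DU_k|\leq1$. Along a subsequence there are points $Y_k,Y_k'\to(0,0)$ such that $DU_k(Y_k)\to e$ and $DU_k(Y_k')\to e'$, where $e$ and $e'$ are distinct unit vectors. By \eqref{eq:time} we may assume that $U_k\to U$ locally uniformly on $\RR^2\times(-\infty,0]$. The limit is $1$-Lipschitz in $x$ and satisfies \eqref{eq:time}. We will show that $U=x\cdot e$. The same argument gives $U=x\cdot e'$, which is a contradiction.

Fix $s>0$ and apply Lemma \ref{lem:segment} to $U_k$ about $Y_k$, at scale $s$. Letting $k\to\infty$ and then $\sigma\to0$, we find that $U(se,0)=s$ or $U(-se,0)=-s$. One of these alternatives holds for arbitrarily large $s$, and hence, by the Lipschitz bound, for all $s\geq0$. After replacing $U_k$ by $-U_k(-x,t)$ if necessary, we have
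\[
U(se,0)=s\qquad\text{for all }s\geq0.
\]
The functions $U(x+se,t)-s$ are non-increasing in $s$, equicontinuous, and bounded below by $-|x|-6\sqrt{\Lambda|t|}$. As $s\to\infty$ they converge locally uniformly to a function $V\leq U$ with $V(0,0)=0$. This function is $1$-Lipschitz in $x$, and $V(x+se,t)=V(x,t)+s$ for all $s$. These two properties force $V=x\cdot e+f(t)$ for some function $f$.

Now $f=V-x\cdot e$ is a locally uniform limit of solutions of linear equations as in Lemma \ref{lem:time}. Since $f$ does not depend on $x$, that lemma shows that $f$ is constant, so $f=0$. Thus $U-x\cdot e\geq0$, with equality at $(0,0)$. On any fixed cylinder there are $\eps_k\to0$ such that $U_k-x\cdot e+\eps_k\geq0$. These functions solve linear equations with measurable coefficients satisfying \eqref{eq:unif}, and their values at $(0,0)$ tend to zero. By the Harnack inequality of Krylov and Safonov \cite{KS}, $U-x\cdot e=0$ for $t<0$, and so also for $t=0$. This proves \eqref{eq:claim}.

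Put $\tau=1/k$, $d=1/(2k)$ and $\theta=(1-\frac34d)^{1/2}\geq1-d$. If $|Du|\leq1-2d$ on $Q_\tau$, we are done. Otherwise choose $p_0\in Du(Q_\tau)$ with $|p_0|>1-2d$, and let $p\in Du(Q_\tau)$. If $|p|\leq1-2d$, then $|p-dp_0|\leq1-d$. If $|p|>1-2d$, then \eqref{eq:claim} gives $p\cdot p_0\geq\frac7{16}$, and so $|p-dp_0|^2\leq1-\frac78d+d^2\leq\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
We may assume that $R=1$ and $\osc u\leq1$. Theorem \ref{thm:gradient} with $\alpha=1$, applied on cylinders of radius $\frac14$, gives $|Du|\leq C$ on $Q_{3/4}$. Let $Y\in Q_{1/2}$. Apply Lemma \ref{lem:disc} repeatedly, at each stage subtracting from $u$ the linear function whose gradient is the centre of the current disc, and rescaling. We find that $Du(Y+Q_{\tau^j/4})$ lies in a disc of radius $C\theta^j$, for every $j\geq0$. This is the required estimate, with $\gamma=\min\{\frac12,\log\theta/\log\tau\}$.
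\end{proof}

\begin{remark}\label{rem:combine}
Suppose that \eqref{eq:alpha}, \eqref{eq:structure} and \eqref{eq:criterion} hold. Theorem \ref{thm:gradient} confines $Du$ to a bounded set, outside which we may replace $a$ by $I$. Theorem \ref{thm:holder} then gives a local H\"older estimate for $Du$ depending only on $\alpha$, $\Lambda$, $R$ and $\osc u$.
\end{remark}

\section{Higher dimensions}\label{sec:higher}

Let $\omega:[0,1]\to[0,1]$ be continuous, increasing, concave and smooth on $(0,1]$, with
\begin{equation}\label{eq:omega}
\omega(0)=0,\qquad\int_0^1\frac{d\sigma}{\omega(\sigma)}<\infty.
\end{equation}
Examples are $\sqrt\sigma$ and $\frac19\sigma(3-\log\sigma)^2$. For $0<\delta\leq\frac12$ define
\begin{equation}\label{eq:m}
m(p)=1-\delta\,\frac{p_n}{\sqrt{1+p_n^2}}\;\omega\!\left(\frac1{\sqrt{1+|p|^2}}\right).
\end{equation}
This function is smooth on $\RR^n$, and $|m-1|\leq\delta$. In terms of the upward unit normal $\nu$ of the graph it is
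\[
1+\delta\,\nu_n\bigl(\nu_n^2+\nu_{n+1}^2\bigr)^{-1/2}\omega(|\nu_{n+1}|).
\]
By the concavity of $\omega$, this extends to the whole sphere with modulus of continuity $3\delta\omega$. For the second example above, the extension is H\"older continuous of every order less than one. We consider the mean curvature flow with this mobility:
\begin{equation}\label{eq:flow}
\frac{\partial u}{\partial t}=m(Du)\,g^{ij}(Du)D_iD_ju.
\end{equation}
The estimates of \cite{AC2} apply to its periodic solutions. Write $x=(x',y)\in\RR^{n-1}\times\RR$.

\begin{theorem}\label{thm:counter}
Let $n\geq3$.
\begin{enumerate}
\item There is a uniformly bounded sequence of smooth solutions of \eqref{eq:flow} on $Q_1$ whose restrictions to $t=0$ are not equicontinuous at $x=0$.
\item There is no $T>0$ for which \eqref{eq:flow} has a solution which is regular on $\RR^n\times(0,T)$, is continuous on $\RR^n\times[0,T)$, and has initial data
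\[
u_0(x',y)=y\tanh\bigl(e^{2y}(1-|x'|^2)\bigr).
\]
\end{enumerate}
\end{theorem}

The solution is forced to jump across a cylinder which shrinks by mean curvature. The mobility is less than one along the upper edge of the jump and greater than one along the lower edge, and this holds both edges in place. We need the usual comparison with spheres.

\begin{lemma}\label{lem:sphere}
Let $u$ be continuous on $\bar B_\varrho(x_0)\times[0,T]$, and for $t>0$ a regular solution of \eqref{eq:main} with $0\leq a\leq\Lambda[g^{ij}]$. If $t\leq T$ and $2n\Lambda t\leq\varrho^2$, then
\[
\inf_{B_\varrho(x_0)}u(\cdot,0)-\varrho\leq u(x_0,t)\leq\sup_{B_\varrho(x_0)}u(\cdot,0)+\varrho.
\]
\end{lemma}

\begin{proof}
Let $z_0$ be either of the two bounds. The function $|x-x_0|^2+(u-z_0)^2+2n\Lambda t$ is a supersolution of $\partial_t-a^{ij}(Du,t)D_iD_j$, and is at least $\varrho^2$ on the parabolic boundary. So $u(x_0,t)\neq z_0$ while $2n\Lambda t<\varrho^2$.
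\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $k=n-2$ and $\lambda=\delta/40$. By \eqref{eq:omega} and concavity, $\omega(\sigma)/\sigma\to\infty$ as $\sigma\to0$. Choose $\kappa\in(0,\frac14]$ such that
\begin{equation}\label{eq:kappa}
\lambda\omega(\sigma)\geq(4k+3)\sigma\qquad\text{for }0\leq\sigma\leq\kappa.
\end{equation}
Let $\phi(s)=0$ for $s\leq0$, and for small $s>0$ define $\phi'(s)$ by $\int_0^{\phi'(s)}d\sigma/\omega=\lambda s/3$. Then $\phi$ is $C^2$, and for some $s_0\in(0,1]$
\begin{equation}\label{eq:profile}
3\phi''=\lambda\omega(\phi'),\qquad0\leq\phi\leq\phi'\leq\kappa\qquad\text{on }(-\infty,s_0].
\end{equation}
Continue $\phi$ beyond $s_0$ as an increasing $C^2$ function. Set
\[
d_0=\phi(s_0),\qquad\varrho=d_0/4,\qquad R(t)=\sqrt{1-2kt},\qquad d=|x'|-R(t),
\]
and fix $T\in(0,\varrho^2/(3n)]$. For $0\leq t\leq T$ we have $1-\varrho\leq R(t)\leq1$ and $e^{11kt}\leq2$. Using \eqref{eq:omega} again, choose a $C^1$ function $b(t)$ with values in $[0,1]$ such that
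\[
b'=-\frac\lambda3\,\omega(b),\qquad b(0)>0,\qquad b(T)=0.
\]
Finally put $C_1=\sup_{y\geq0}2y\exp(-d_0e^{2y})$ and $C_0=\max\{C_1+2,-\log b(0)\}$.

Let $L\geq1$ and $\eps=d_0/L$. Suppose that $u$ is continuous on $D_L\times[0,T]$, where
\[
D_L=\{|x'|\leq2,\ -1\leq y\leq L+1\},
\]
is a regular solution of \eqref{eq:flow} for $t>0$, and equals $u_0$ at $t=0$. For a sign $\iota=\pm1$ define
\[
s=\iota u-y+C_0,\qquad\psi(s,t)=\phi(s)+b(t)e^s,\qquad\eta=e^{11kt}\bigl(\eps y+\omega(\eps)\bigr).
\]
We claim that
\begin{equation}\label{eq:Z}
Z:=\iota d+\psi(s,t)+\eta>0\quad\text{on }\{|d|\leq d_0,\ 0\leq y\leq L,\ 0\leq t\leq T\}.
\end{equation}

We first check the parabolic boundary of this region. Since $\eta>0$, we have $Z>0$ wherever $\iota d\geq0$ or $s\geq1$. The remaining cases are as follows.
\begin{itemize}
\item If $y=L$, then $\eta>d_0$.
\item If $y=0$, then $|u|\leq2\varrho$ by Lemma \ref{lem:sphere}, so $s\geq1$.
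\item If $\iota d=-d_0$, then $\iota(1-|x'|)\geq d_0/2$ on the ball of radius $\varrho$ about the point. Since $1-\tanh\sigma\leq2e^{-2\sigma}$, we have $\iota u_0\geq y-C_1$ on this ball. Lemma \ref{lem:sphere} gives $\iota u\geq y-C_1-2\varrho$ at the point, so $s\geq1$.
\item If $t=0$ and $\iota d<0$, then $\iota u_0\geq y\tanh(e^{2y}|d|)\geq0$. When $|d|\geq e^{-y}$ this gives $y-\iota u_0\leq2y\exp(-2e^y)\leq1$, so $s\geq1$. When $|d|<e^{-y}$ we have $b(0)e^s\geq e^{-y}>|d|$.
\end{itemize}

So if \eqref{eq:Z} fails, there is a first time $t>0$ and an interior point at which $Z=0$. At this point $DZ=0$ and $\mathcal LZ\leq0$, where $\mathcal L=\partial_t-m(Du)g^{ij}(Du)D_iD_j$. Also $\psi+\eta=|d|<d_0$, so $s<s_0$, $be^s<\kappa$ and $\psi_s\leq\frac12$. The condition $DZ=0$ implies that $\psi_s>0$ and
\begin{equation}\label{eq:firstorder}
D_{x'}u=-\frac{x'}{\psi_s|x'|},\qquad\iota D_yu=1-\frac{\eps e^{11kt}}{\psi_s}.
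\end{equation}
Hence $\psi_s/2\leq(1+|Du|^2)^{-1/2}\leq\psi_s$. If $\psi_s\geq4\eps$, then $\iota D_yu\geq\frac12$, and \eqref{eq:m} gives $\iota(1-m)\geq\frac\delta5\omega(\psi_s)$. If $\psi_s<4\eps$, then $|1-m|\leq\delta\omega(\psi_s)\leq2\omega(\eps)$. In both cases
\begin{equation}\label{eq:gain}
\iota(1-m)\geq\frac\delta5\,\omega(\psi_s)-3\omega(\eps).
\end{equation}

Write $\rho=|x'|$, so that $\rho=R-\iota(\psi+\eta)$, and $R$ and $\rho$ lie in $[\frac12,2]$. The Hessian of $\rho$ is $\rho^{-1}$ times the projection onto a $k$-dimensional subspace, which is orthogonal to $Du$ by \eqref{eq:firstorder}. So $g^{ij}D_iD_j\rho=k/\rho$. As $R'=-k/R$, we obtain from \eqref{eq:gain}
\[
\mathcal L(\iota d)=-\frac{k(\psi+\eta)}{R\rho}+\iota(1-m)\frac k\rho\geq-4k(\psi+\eta)+4\lambda\omega(\psi_s)-6k\omega(\eps).
\]
Next, $\mathcal Ls=0$. Also $g^{ij}D_isD_js\leq2$, because $s$ is the restriction to the graph of an affine function on $\RR^{n+1}$ whose gradient has length $\sqrt2$. Therefore $\mathcal L\psi\geq b'e^s-3\psi_{ss}$. We also have $\mathcal L\eta=11k\eta$ and $\eta\geq\omega(\eps)$, while $2\omega(\psi_s)\geq\omega(\phi')+\omega(be^s)$. Adding these,
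\begin{align*}
\mathcal LZ\geq{}&\bigl[2\lambda\omega(\phi')-4k\phi-3\phi''\bigr]\\
&+\bigl[2\lambda\omega(be^s)-(4k+3)be^s+b'e^s\bigr]+k\omega(\eps).
\end{align*}
The first bracket is non-negative by \eqref{eq:kappa} and \eqref{eq:profile}. Since $e^s\leq3$, concavity gives $\lambda\omega(be^s)\geq\frac\lambda3e^s\omega(b)=-b'e^s$, so the second bracket is non-negative by \eqref{eq:kappa}. Thus $\mathcal LZ>0$. This contradiction proves \eqref{eq:Z}.

Now take $t=T$ and $y=y_0:=C_0+1$, and put $\eta_L=2(\eps y_0+\omega(\eps))$. Then $\eta_L\to0$ as $L\to\infty$. For large $L$, at a point where $\iota d=-\eta_L$, inequality \eqref{eq:Z} gives $\phi(s)>0$, that is, $\iota u>1$. Hence
\begin{equation}\label{eq:jump}
\begin{aligned}
u(x',y_0,T)&>1&&\text{if }|x'|=R(T)-\eta_L,\\
u(x',y_0,T)&<-1&&\text{if }|x'|=R(T)+\eta_L.
\end{aligned}
\end{equation}
An entire solution would satisfy \eqref{eq:jump} for all small $T$ and all large $L$, and so could not be continuous. This proves (2).

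For (1), choose smooth periodic initial data equal to $u_0$ on $D_L$. By \cite[Section 5.1]{AC2}, an equation of mean curvature type with smooth coefficients has a periodic solution for all positive times with any continuous periodic initial data. Let $u_L$ be this solution of \eqref{eq:flow}. Lemma \ref{lem:sphere} gives $|u_L|\leq y_0+2$ for $|x'|\leq\frac32$, $|y-y_0|\leq1$ and $0\leq t\leq T$, when $L$ is large. Each $u_L$ satisfies \eqref{eq:jump}. A fixed translation and parabolic dilation now gives (1).
\end{proof}

The same profile gives an elliptic example in one more dimension, with a minimal hypersurface in place of the shrinking cylinder. For coefficients depending measurably on $x$, the failure of gradient estimates in three variables goes back to Safonov \cite{Sa}. Here the coefficients depend only on $Du$, and even continuity is lost.

\begin{theorem}\label{thm:elliptic}
Let $n\geq4$, and let $a^{ij}=g^{ij}+(1-m)g^{i2}g^{j2}$, so that $(1-\delta)[g^{ij}]\leq a\leq(1+\delta)[g^{ij}]$. There is a uniformly bounded sequence of smooth solutions of $a^{ij}(Du)D_iD_ju=0$ on $B_1$ which is not equicontinuous at the origin.
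\end{theorem}

\begin{proof}
Let $d(x)=x_1+\log(\cos x_2/\cos x_3)$. Its level sets are cylinders over Scherk's minimal surface, so $|Dd|^2\Delta d=D^2d(Dd,Dd)$. Let $\phi$, $\lambda$ and $d_0$ be as above. We work on a ball $B_{r_0}$, where $r_0<1$ is small enough that $|d|\leq d_0$ and $|Dd|^2\leq2$ there; it will be decreased below, independently of $\eps$.

For $\eps>0$ choose smooth boundary data with values in $[-4,4]$, equal to $4$ where $d\leq-\eps$ and to $-4$ where $d\geq\eps$. The Dirichlet problem has a smooth solution $u$ with $|u|\leq4$. Indeed, smooth data on a sphere admit affine barriers, and comparison with translates then bounds $Du$ throughout the ball, so \cite[Theorem 13.8]{GT} applies.

For $\iota=\pm1$ put $s=\iota u-y-2$ and $Z=\iota d+\phi(s)+\eps$. On the boundary either $\iota d>-\eps$ or $s\geq1$, so $Z>0$ there. Suppose that $Z$ has a non-positive interior minimum. At this point $\phi(s)<|d|$, so $\phi'$ is small if $r_0$ is small. The condition $DZ=0$ gives $\phi'>0$ and $Du=\iota e_n-Dd/\phi'$. Thus $1+|Du|^2=N^2/(\phi')^2$, where $N^2=|Dd|^2+2(\phi')^2\in[1,4]$. Hence $\iota(1-m)\geq\frac\delta3\omega(\phi')$, and $g^{ij}=\delta_{ij}-D_id\,D_jd/N^2$ for $i,j\leq3$. It follows that
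\[
|g^{ij}D_iD_jd|=|D^2d(Dd,Dd)|\left(\frac1{|Dd|^2}-\frac1{N^2}\right)\leq C(\phi')^2.
\]
Since $Dd(0)=e_1$ and $D_2D_2d(0)=-1$, we also have $g^{i2}g^{j2}D_iD_jd\leq-\frac12$ if $r_0$ is small. Therefore
\[
0\leq a^{ij}D_iD_jZ\leq C(\phi')^2-\frac\delta6\omega(\phi')+3\phi''=C(\phi')^2-\Bigl(\frac\delta6-\lambda\Bigr)\omega(\phi').
\]
The right-hand side is negative if $r_0$ is small, which is a contradiction.

So $Z>0$ on $B_{r_0}$ for both signs. For $\eps<r_0$ this gives $u(-\eps e_1)>2$ and $u(\eps e_1)<-2$. Let $\eps\to0$ and rescale to the unit ball.
\end{proof}

\section{Applications}\label{sec:app}

We return to two space variables and give two consequences of Theorems \ref{thm:gradient} and \ref{thm:holder}.

\subsection{Entire initial value problems}

For general equations of mean curvature type, the existence theorem for entire solutions in \cite[Section 5.4]{AC2} requires initial data of at most linear growth and locally Lipschitz coefficients. In the plane no growth condition is needed, and H\"older continuity of the coefficients suffices. By Theorem \ref{thm:counter}, the following statement is false for every $n\geq3$.

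\begin{theorem}\label{thm:entire}
Let $a$ be locally H\"older continuous on $\RR^2\times[0,\infty)$ and satisfy \eqref{eq:mct}. For every continuous function $u_0$ on $\RR^2$ there is a regular solution of \eqref{eq:main} on $\RR^2\times(0,\infty)$ which is continuous on $\RR^2\times[0,\infty)$ and equals $u_0$ at $t=0$.
\end{theorem}

\begin{proof}
By mollification and a partition of unity, choose smooth coefficients $a_k$ which satisfy \eqref{eq:mct} with constant $2\Lambda$, converge locally uniformly to $a$, and have local H\"older norms bounded independently of $k$. Choose smooth periodic functions $u_{0,k}$ converging locally uniformly to $u_0$. Let $u_k$ be the corresponding periodic solutions \cite[Section 5.1]{AC2}.

Lemma \ref{lem:sphere}, with $\varrho$ large, bounds $u_k$ on compact subsets of $\RR^2\times[0,\infty)$ independently of $k$. By Remark \ref{rem:combine}, $Du_k$ is bounded in a H\"older norm on each compact subset of $\RR^2\times(0,\infty)$. On such a set the coefficients $a_k(Du_k,t)$ are therefore uniformly elliptic and uniformly H\"older continuous. By the interior Schauder estimate \cite[Theorem 4.9]{Lieb}, a subsequence converges to a regular solution $u$ on $\RR^2\times(0,\infty)$. Applying Lemma \ref{lem:sphere} to $u_k$ with $\varrho^2=8\Lambda t$ and passing to the limit, we obtain
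\[
|u(x,t)-u_0(x)|\leq\osc_{B_\varrho(x)}u_0+\varrho.
\]
So $u(\cdot,t)\to u_0$ locally uniformly as $t\to0$.
\end{proof}

\subsection{Ancient solutions}

Since the constants in our estimates are unchanged by rescaling, they give a Liouville theorem.

\begin{theorem}\label{thm:liouville}
Suppose that \eqref{eq:alpha}, \eqref{eq:structure} and \eqref{eq:criterion} hold. Let $u$ be a regular solution of \eqref{eq:main} on $\RR^2\times(-\infty,0]$ with $|u(x,t)|\leq C(1+|x|+|t|^{1/2})$. Then $u$ is an affine function of $x$, independent of $t$.
\end{theorem}

\begin{proof}
The quantity $R^{-1}\osc_{Q_R}u$ is bounded for $R\geq1$. Letting $R\to\infty$ in Theorem \ref{thm:gradient}, we see that $Du$ is bounded. So, as in Remark \ref{rem:combine}, $u$ solves a uniformly parabolic equation of the form \eqref{eq:main}. Letting $R\to\infty$ in Theorem \ref{thm:holder} shows that $Du$ is constant, and the equation then gives $u_t=0$.
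\end{proof}

\end{document}
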